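\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oQ}{\overline{\Q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\HTP}{\mathrm{HTP}}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\disc}{disc}

\title[Ordinary primes for Hilbert modular forms]{A short proof of Suh's theorem on ordinary primes for Hilbert modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

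\begin{abstract}
For a Hilbert newform of parallel weight $2$, Suh bounded the failure of ordinariness on sets of primes of positive density, in part under a conjectural Sato-Tate law. We derive all these bounds unconditionally from one observation: the product of the functions $\Tr^2/\det$ over the conjugates of a non CM form is nonconstant on every component of the monodromy group. The argument uses a single auxiliary prime, and needs neither the determination of that group nor a big image theorem. We also correct the formula for the Newton polygon at split primes and give a short treatment of the CM case.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a Hilbert newform of parallel weight $2$ over a totally real field $F$ of degree $d$, with Hecke eigenvalues $a_\p$ and Hecke field $K$ of degree $k$. The conjugates of $f$ cut out a motive $M(f)$ over $\Q$ from the intersection cohomology of a Hilbert modular variety. A prime $p$ is \emph{ordinary} for $M(f)$ if the Newton polygon of $\Frob_p$ equals the Hodge-Tate polygon. The ordinariness conjecture, which goes back to Serre, predicts infinitely many such $p$.

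Following Suh \cite{suh}, call a set of primes \emph{abundant} if its lower natural density is positive, and \emph{principally abundant} if the primes above it have density $1$ in some number field. Write $\tF$ for the Galois closure of $F$, and $K^\circ\subseteq K$ for the smallest Frobenius field of $f$ (\S\ref{sec-frob}). Theorems \ref{thm-main} and \ref{thm-cm} below have the following consequence.

\begin{theorem*}
The ordinary primes for $M(f)$ are abundant in each of these cases:
\begin{enumerate}
\item[(a)] $[K^\circ:\Q]\le 2$;
\item[(b)] $f$ is of CM type;
\item[(c)] some element of $\Gal(\oQ/\tF)$ has a single orbit on $\Hom(K,\oQ)$;
\item[(d)] some element of $\Gal(\oQ/\tF)$ has exactly two orbits on $\Hom(K,\oQ)$, of equal length.
\end{enumerate}
\end{theorem*}

This is due to Suh, who assumes in (d) an equidistribution hypothesis called (RST). His main theorem \cite[Th.~4.1.1]{suh} is quantitative: it bounds the number of conjugates of $a_\p$ that are not $p$-adic units. The product formula gives the bound $k/2$. To exclude equality he uses an exterior square when $[K^\circ:\Q]=2$, and Sato-Tate laws in general. Fit\'e \cite[Prop.~6]{fite} gives a version of the bound $k/2$ for more general Galois representations.

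The closest earlier work is that of Wang and Zhang \cite{wz}. They show unconditionally that $N_{K/\Q}(a_\p)^2/\N\p^k$ is an integer only for a set of $\p$ of density $0$, and they point out that this applies to Hilbert newforms \cite[Rem.~1.4(3), Th.~1.7, Rem.~1.9(2)]{wz}. The removal of (RST) from (d) is thus essentially theirs. Their proof requires the exact $\ell$-adic image of an open subgroup of the Galois group for infinitely many $\ell$, followed by an analysis of the residual images.

We use the same norm. Our contribution is the proof of the density statement (Proposition \ref{prop-key}), and the deduction of all of Suh's bounds from it by one argument. The norm comes from a \emph{product} of regular functions on the monodromy group, one for each conjugate of $f$. On any component, each factor has a zero and no factor vanishes identically. Since the component is irreducible, the product is nonconstant. This involves only one conjugate at a time, so the joint image of the conjugates never has to be computed.

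The framework is the $\ell$-adic method of Serre, Katz and Ogus \cite{ogus}, in the form given by Sawin \cite{sawin}, who reduces ordinariness for abelian surfaces to the nonconstancy of a function on components. For a single factor, our argument is Serre's proof that $a_\p=0$ has density $0$ \cite{serre-cheb}.

One clause of \cite[Th.~4.1.1(1)]{suh} is false when $d>1$, and we prove a corrected form of it. It asserts that the Newton polygon at a split prime $p$ is always one of the polygons $P(d;k,i)$ of \S\ref{sec-polygons}. This holds only when the primes $\p\mid p$ all behave alike, and \S\ref{sec-counter} gives a counterexample. We give the correct formula and prove the bounds for all $\p\mid p$ at once. Every assertion of that theorem about the equality of the two polygons remains valid.

\medskip
\noindent\textbf{Plan.} Section \ref{sec-prep} lists the facts we quote and proves three elementary lemmas. Section \ref{sec-main} contains the key proposition and the main theorems. Section \ref{sec-examples} gives examples.

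\section{Preparation}\label{sec-prep}

\subsection{Notation}\label{sec-notation}

For a number field $L\subset\oQ$, put $\Gamma_L=\Gal(\oQ/L)$. For a number field $E$, put $X(E)=\Hom(E,\oQ)$, on which $\Gamma_\Q$ acts by composition. Let $\n$ be the level of $f$. As in \cite{suh}, fix a prime $\ell$ that splits completely in $K$. Fix also an embedding $\oQ\subset\oQ_\ell$. We write $v_p$ for a valuation of $\oQ$ with $v_p(p)=1$. Frobenius elements are geometric, and $\Q_\ell(-1)$ has Hodge-Tate weight $1$.

Besides the Chebotarev density theorem, we use four standard facts.

\begin{enumerate}
\item[(A)] (\cite{taylor1}, \cite[Prop.~3.1]{taylor2}.) For every finite place $\lambda$ of $K$ there is a continuous, absolutely irreducible representation $\rho_\lambda:\Gamma_F\to GL_2(K_\lambda)$. At each $\p\nmid\n\cdot\N\lambda$ it is unramified, and $\Frob_\p$ has characteristic polynomial
\begin{equation}\label{eq-hecke}
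T^2-a_\p T+\delta_\p\in\mathcal{O}_K[T],
\end{equation}
where $\delta_\p/\N\p$ is a root of unity independent of $\lambda$.

\item[(B)] (\cite{blasius}.) For $\p\nmid\n$, every complex conjugate of $a_\p$ has absolute value at most $2\sqrt{\N\p}$.
\end{enumerate}
Each $\tau\in X(K)$ determines a place $\lambda\mid\ell$, and we write $\rho_\tau:\Gamma_F\to GL_2(\Q_\ell)$ for $\rho_\lambda$. Its Frobenius polynomials are the images of \eqref{eq-hecke} under $\tau$.
\begin{enumerate}
\item[(C)] (\cite[Th.~1]{skinner}.) Each $\rho_\tau$ is Hodge-Tate with weights $\{0,1\}$ at every place of $F$ above $\ell$.

\item[(D)] (\cite{bl}.) Up to semisimplification, the $\ell$-adic realisation of $M(f)$ is the sum over $\tau$ of the tensor inductions of the $\rho_\tau$ to $\Gamma_\Q$. Thus, if $g_1,\dots,g_d$ represent $\Gamma_\Q/\Gamma_F$, an element $\gamma\in\Gamma_{\tF}$ acts by
\[
\bigoplus_{\tau\in X(K)}\ \bigotimes_{i=1}^d\rho_\tau(g_i^{-1}\gamma g_i).
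\]
\end{enumerate}
Both polygons depend only on this semisimplification, so we need nothing else about $M(f)$.

Let $G_\tau$ be the Zariski closure of the image of $\rho_\tau$. All algebraic groups are taken over $\oQ_\ell$. By (A), the identity component $G_\tau^\circ$ is a reductive subgroup of $GL_2$, so it is a torus or contains $SL_2$. As in \cite[\S3.1]{suh}, $f$ is \emph{of CM type} if some $G_\tau^\circ$ is a torus. Otherwise $G_\tau^\circ\supseteq SL_2$ for every $\tau$.

Call a rational prime $p$ \emph{good} if $p\nmid\disc(F)\cdot\N\n\cdot\ell$. Call it \emph{admissible} if it is good, splits completely in $F$ and is unramified in $K$. For admissible $p$ and $\p\mid p$, set
\[
B(\p)=\{\tau\in X(K): v_p(\tau a_\p)>0\},\qquad k(p)=\max_{\p\mid p}|B(\p)|.
\]
The number $|B(\p)|$ is the sum of the residue degrees of the primes of $K$ above $p$ that contain $a_\p$, so it does not depend on the choice of $v_p$. It is the number denoted $k(p)$ in the proof of \cite[Th.~4.1.1]{suh}, where a single $\p\mid p$ is chosen.

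\subsection{Frobenius field}\label{sec-frob}

For a finite extension $L/F$, let $K(L)\subseteq K$ be generated by the traces of the Frobenius elements of $L$ at primes not dividing $\disc(F)\n\ell$. By Chebotarev, $\tau$ and $\tau'$ agree on $K(L)$ exactly when $\Tr\rho_\tau=\Tr\rho_{\tau'}$ on $\Gamma_L$. Hence $K(L)$ decreases as $L$ grows. Its eventual value is the \emph{smallest Frobenius field} $K^\circ$, whose degree we denote by $k^\circ$. For $\p\nmid\n\ell$, put
\[
t_\p=a_\p^2/\delta_\p\in K.
\]
The next lemma is familiar from the theory of inner twists \cite{ribet}.

\begin{lemma}\label{lem-twist}
If $f$ is not of CM type and $\tau,\tau'\in X(K)$ agree on $K^\circ$, then $\tau t_\p=\tau' t_\p$.
\end{lemma}

\begin{proof}
Choose $L/F$ Galois with $K(L)=K^\circ$. The restrictions of $\rho_\tau$ and $\rho_{\tau'}$ to $\Gamma_L$ have the same trace. They are absolutely irreducible, since the Zariski closures of their images contain $SL_2$. After conjugation we may therefore assume that they are equal. As $\Gamma_L$ is normal, $\rho_\tau(\gamma)^{-1}\rho_{\tau'}(\gamma)$ centralises $\rho_\tau(\Gamma_L)$ for every $\gamma\in\Gamma_F$, so it is a scalar. Scalars do not change $\Tr^2/\det$.
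\end{proof}

\subsection{Multisets and Newton polygons}\label{sec-polygons}

We identify a convex polygon starting at the origin with its multiset of slopes. Its height at an integer $m$ is the sum of its $m$ smallest slopes, and $S\ge S'$ means that $S$ lies on or above $S'$. Write $S\oplus S'$ for the union with multiplicities, and $S\otimes S'$ for the multiset of all sums $s+s'$. As in \cite[\S3.4]{suh}, let
\[
P(d;k,i)=\bigl(\{0,1\}^{\otimes d}\bigr)^{\oplus(k-i)}\oplus\bigl(\{\tfrac12,\tfrac12\}^{\otimes d}\bigr)^{\oplus i}.
\]
For good $p$, the Newton polygon $\NP_p$ is the multiset of valuations $v_p$ of the eigenvalues of $\Frob_p$ on the $\ell$-adic realisation of $M(f)$. The Hodge-Tate polygon $\HTP$ is the multiset of its Hodge-Tate weights.

We compare polygons by the classical link between majorisation and doubly stochastic matrices.

\begin{lemma}\label{lem-polygon}
For any numbers $s_{\tau,i}\in[0,1]$, with $\tau\in X(K)$ and $1\le i\le d$,
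\[
\bigoplus_\tau\bigotimes_i\{s_{\tau,i},1-s_{\tau,i}\}\ \ge\ P(d;k,0).
\]
\end{lemma}

\begin{proof}
The doubly stochastic matrix $D_s=\left(\begin{smallmatrix}1-s&s\\ s&1-s\end{smallmatrix}\right)$ fixes $(1,1)$ and sends $(0,1)$ to $(s,1-s)$. So the doubly stochastic matrix $\bigoplus_\tau\bigotimes_iD_{s_{\tau,i}}$ sends the vector $(x_j)$ of slopes on the right to the vector of slopes on the left. A sum of $m$ slopes on the left is then $\sum c_jx_j$ with $0\le c_j\le1$ and $\sum c_j=m$. This is at least the sum of the $m$ smallest $x_j$.
\end{proof}

\subsection{Slope and bisection}\label{sec-slope}

These notions are from \cite[\S3.5]{suh}. Let $L$ and $E$ be number fields, and let $m$ be the greatest length of an orbit of a single element of $\Gamma_L$ on $X(E)$. The \emph{slope} of $E$ over $L$ is $\sigma_L(E)=1-m/[E:\Q]$. An element \emph{bisects} $X(E)$ if it has exactly two orbits there, of equal length.

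\subsection{Zariski density and natural density}

The following is due to Serre \cite[Prop.~5.12, Cor.~6.10]{serre-nxp}. We include a short proof.

\begin{lemma}\label{lem-density}
Let $\rho:\Gamma_F\to GL_n(\Q_\ell)$ be continuous and unramified outside a finite set, and let $G$ be the Zariski closure of its image. Let $Z\subset G$ be Zariski closed and stable under conjugation, and suppose that it contains no connected component of $G$. Then the primes $\p$ with $\rho(\Frob_\p)\in Z$ have density $0$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the image of $\rho$, and $\mu$ its Haar probability measure. Since $Z\cap\Gamma$ is closed, Chebotarev's theorem in the finite quotients of $\Gamma$ bounds the upper density by $\mu(Z\cap\Gamma)$.

Suppose this is positive. Choose an irreducible closed $Y\subseteq Z$ of least dimension with $\mu(Y\cap\Gamma)>0$. By minimality, two distinct $\Gamma$-translates of $Y$ meet in a set of measure $0$. The translates all have the same positive measure, so there are finitely many. Their union is then closed and $\Gamma$-stable, hence $G$-stable, hence equal to $G$. So $Y$ is a component of $G$, a contradiction.
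\end{proof}

\section{Main Theorems}\label{sec-main}

\subsection{Non CM case}

\begin{theorem}\label{thm-main}
Suppose that $f$ is not of CM type. Let $L$ be any number field containing $\tF$, and let $E$ be $K$ or $K^\circ$.
\begin{enumerate}
\item For every good $p$, we have $\NP_p\ge\HTP=P(d;k,0)$. For admissible $p$,
\begin{equation}\label{eq-np}
\NP_p=\bigoplus_{\tau\in X(K)}\{0,1\}^{\otimes(d-j_\tau)}\otimes\{\tfrac12,\tfrac12\}^{\otimes j_\tau},
\end{equation}
where $j_\tau$ is the number of $\p\mid p$ with $\tau\in B(\p)$. This polygon has the form $P(d;k,i)$ if and only if $B(\p)$ is independent of $\p\mid p$, and then $i=k(p)$. In particular, $p$ is ordinary if and only if $k(p)=0$.

\item For all admissible $p$ outside a set of density $0$, and so for a principally abundant set of primes,
\[
k(p)\le\frac{k}{k^\circ}\left\lfloor\frac{k^\circ-1}{2}\right\rfloor<\frac k2 .
\]
If $k^\circ\le2$, these primes are ordinary.

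\item For an abundant set of admissible $p$, we have $k(p)\le k\cdot\min\{1/2,\sigma_L(E)\}$.

\item If an element of $\Gamma_L$ bisects $X(E)$, then $k(p)=0$ for an abundant set of admissible $p$.
\end{enumerate}
\end{theorem}

This covers \cite[Th.~4.1.1]{suh} as follows. Part (1) is Suh's (1), corrected; it shows that whenever his formula $\NP_p=P(d;k,k(p))$ holds, his $k(p)$ equals ours. When $d>1$ and $k(p)>0$, we assert only \eqref{eq-np}. Part (2) contains his (2), (3) and (5). Part (3) gives his (4) and (4bis), with $(L,E)=(\tF,K)$ and $(\widetilde{F^\circ},K^\circ)$ respectively. Part (4) gives his (6), with $(L,E)=(\widetilde{F^\circ},K^\circ)$. Here $\widetilde{F^\circ}$ is a finite extension of $\tF$ whose definition we do not need. The Sato-Tate hypotheses in his (5) and (6) are dropped.

Parts (2)--(4) rest on the following statement.

\begin{proposition}\label{prop-key}
If $f$ is not of CM type, the primes $\p$ of $F$ with $N_{K/\Q}(t_\p)\in\Z$ have density $0$.
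\end{proposition}

\begin{proof}
Let $G\subseteq\prod_\tau GL_2$ be the Zariski closure of the image of $\rho=(\rho_\tau)_\tau$. Consider the regular class functions
\[
\varphi_\tau(g)=\frac{\Tr(g_\tau)^2}{\det(g_\tau)},\qquad \Phi=\prod_\tau\varphi_\tau
\]
on $G$. Then $\Phi(\rho(\Frob_\p))=N_{K/\Q}(t_\p)$, which lies in $[-4^k,4^k]$ by (B).

Let $C$ be a component of $G$. Its projection to the factor $\tau$ is a coset of $G_\tau^\circ\supseteq SL_2$, so it contains all matrices of some fixed determinant. Hence each $\varphi_\tau$ has a zero on $C$ and does not vanish identically on $C$. Since $C$ is irreducible, the same is true of the product $\Phi$. Thus $\Phi$ is nonconstant on $C$, and so takes infinitely many values there. Now apply Lemma \ref{lem-density} to $Z=\Phi^{-1}(\Z\cap[-4^k,4^k])$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
(1) Hodge-Tate weights add in tensor products and are unchanged by finite base extension. So (C) and (D) give $\HTP=P(d;k,0)$.

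Let $\phi\in\Gamma_\Q$ be a Frobenius element at $v_p$ and let $r=[\tF:\Q]$, so that $\phi^r\in\Gamma_{\tF}$. Let $\p_i$ be the prime of $F$ below $v_p\circ g_i$, and $n_i$ its residue degree. Modulo inertia, $g_i^{-1}\phi^rg_i$ is $\Frob_{\p_i}^{r/n_i}$. By (A), the eigenvalues of $\rho_\tau(\Frob_{\p_i})$ are algebraic integers whose valuations add up to $n_i$. Write these valuations as $n_is_{\tau,i}$ and $n_i(1-s_{\tau,i})$, with $0\le s_{\tau,i}\le1/2$. Applying (D) to $\phi^r$ and dividing the valuations by $r$, we get
\begin{equation}\label{eq-np-general}
\NP_p=\bigoplus_\tau\bigotimes_i\{s_{\tau,i},1-s_{\tau,i}\}.
\end{equation}
Lemma \ref{lem-polygon} now gives $\NP_p\ge\HTP$.

If $p$ is admissible, the $\p_i$ are the $d$ primes above $p$, each $n_i$ is $1$, and $v_p(\tau a_{\p_i})$ is either $0$ or at least $1$. By \eqref{eq-hecke}, $s_{\tau,i}$ is $0$ in the first case and $1/2$ in the second. This proves \eqref{eq-np}.

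If the sets $B(\p)$ coincide, \eqref{eq-np} is $P(d;k,k(p))$. Conversely, suppose that it is $P(d;k,i)$. The summand indexed by $\tau$ has least slope $j_\tau/2$. Counting the slopes $0$ shows that exactly $k-i$ of the $j_\tau$ vanish. Once those summands are removed, all slopes equal $d/2$, so the other $j_\tau$ equal $d$. Hence the $B(\p)$ coincide and have $i$ elements.

\medskip
(2) Let $p$ be admissible and $\p\mid p$. Then $v_p(\tau t_\p)=2v_p(\tau a_\p)-1$, so
\begin{equation}\label{eq-val}
v_p(\tau t_\p)\ge1\ \text{ if }\tau\in B(\p),\qquad v_p(\tau t_\p)=-1\ \text{ if }\tau\notin B(\p).
\end{equation}
The norm $N_{K/\Q}(t_\p)$ lies in $\Z[1/p]$. If $|B(\p)|\ge k/2$, then \eqref{eq-val} shows that it lies in $\Z$. By Proposition \ref{prop-key}, such $\p$ have density $0$. As $\N\p=p$, the rational primes below them also have density $0$. Every other admissible $p$ has $k(p)<k/2$, and the primes of $\tF$ above these $p$ have density $1$.

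By \eqref{eq-val} and Lemma \ref{lem-twist}, each $B(\p)$ is a union of fibres of the restriction map $X(K)\to X(K^\circ)$. So $k(p)$ is a multiple of $k/k^\circ$, and the stated bound follows.

\medskip
(3) and (4). Fix $g\in\Gamma_L$, and let $N$ be the Galois closure of $FK$ over $\Q$. By Chebotarev, the primes $p$ whose Frobenius class in $\Gal(N/\Q)$ contains $g|_N$ have positive density. They split completely in $F$, because $g$ fixes $\tF$. After discarding a set of density $0$, we may assume that they are admissible and satisfy (2).

For such a $p$, choose $v_p$ so that its Frobenius element in $\Gal(N/\Q)$ is $g|_N$. Then each $B(\p)$ with $\p\mid p$ is stable under $g$. Since $E\supseteq K^\circ$, it is the full preimage of a subset of $X(E)$. This subset is $g$-stable, and by (2) it has fewer than $[E:\Q]/2$ elements. It therefore misses every $g$-orbit of length at least $[E:\Q]/2$.

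If $g$ bisects $X(E)$, both orbits are missed, so $k(p)=0$. This proves (4). If $\sigma_L(E)\le1/2$, take $g$ with an orbit of length $(1-\sigma_L(E))[E:\Q]$. That orbit is missed, so $k(p)\le k\cdot\sigma_L(E)$. If $\sigma_L(E)>1/2$, then (3) follows from (2).
\end{proof}

\subsection{CM case}

The next theorem is \cite[Th.~4.2.1]{suh}, proved there with locally algebraic representations and a transcendence theorem. We use instead the fact that an element of $K$ which is a square in almost every $K_\lambda$ is a square in $K$. The last step is the usual one for CM abelian varieties; compare \cite[Rem.~12]{fite}.

\begin{theorem}\label{thm-cm}
Suppose that $f$ is of CM type. Then part (1) of Theorem \ref{thm-main} holds, and the ordinary primes for $M(f)$ are principally abundant.
\end{theorem}

\begin{proof}
The proof of part (1) did not use the non CM hypothesis. Put $\Delta_\p=a_\p^2-4\delta_\p$. If $\p$ lies above an odd admissible prime, then $t_\p\ne4$ by \eqref{eq-val}, so $\Delta_\p\neq0$.

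Let $G_\tau^\circ$ be a torus. It is not central in $GL_2$, since otherwise $\Delta_\p$ would vanish for all $\p$ that split completely in some finite extension of $F$. Its centraliser is therefore a maximal torus $H$, normalised by the image of $\rho_\tau$. The normaliser of $H$ contains $H$ with index $2$, and its other coset consists of matrices of trace $0$. The image of $\rho_\tau$ does not lie in $H$, by (A). We obtain a quadratic extension $F'/F$, with character $\chi$, such that $a_\p=\chi(\p)a_\p$ for almost all $\p$.

For every finite place $\lambda$ of $K$, the representations $\rho_\lambda$ and $\rho_\lambda\otimes\chi$ thus have the same trace. So they are conjugate by some $J\in GL_2(K_\lambda)$. This $J$ is not scalar and commutes with $\rho_\lambda(\Gamma_{F'})$. Hence each element of $\rho_\lambda(\Gamma_{F'})$ has the form $x+yJ$ with $x,y\in K_\lambda$, and its characteristic polynomial has discriminant $y^2(\Tr(J)^2-4\det J)$. Consequently, if $\p,\q\nmid\n$ split in $F'$, then $\Delta_\p\Delta_\q$ is a square in almost every $K_\lambda$, hence in $K$.

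Fix such a $\q$ with $\Delta_\q\ne0$, and let $K'=K(\sqrt{\Delta_\q})$. Then \eqref{eq-hecke} splits over $K'$ for every $\p\nmid\n$ that splits in $F'$. Let $p$ be a good prime that splits completely in $F'$ and is unramified in $K'$. The numbers $s_{\tau,i}\in[0,1/2]$ in \eqref{eq-np-general} are then integers, so they vanish and $p$ is ordinary. The primes above these $p$ have density $1$ in the Galois closure of $F'$.
\end{proof}

In the theorem of the introduction, (b) follows from Theorem \ref{thm-cm}. For $f$ not of CM type, (a), (c) and (d) follow from parts (2), (3) and (4) of Theorem \ref{thm-main}, with $(L,E)=(\tF,K)$.

\section{Examples}\label{sec-examples}

\subsection{A mixed Newton polygon over $F=\Q(\sqrt2)$}\label{sec-counter}

Put $u=3+\sqrt2$ and $w=3-\sqrt2$, so that $uw=7$ and $u+w=6$. Consider the elliptic curve
\[
y^2=x^3+ux+w.
\]
The element $4u^3+27w^2=477-46\sqrt2$ has norm $223297$, which is prime to $42$. So the curve has good reduction above $7$, and its $j$-invariant $6912u^3/(4u^3+27w^2)$ is not integral. Elliptic curves over real quadratic fields are modular \cite{fls}, so the curve corresponds to a newform $f$ of weight $(2,2)$ with $K=\Q$. By the theory of the Tate curve, its $\ell$-adic image contains a nontrivial unipotent element, so $f$ is not of CM type. If $\ell\ne7$, the prime $7$ is admissible.

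Modulo $w$ the curve is $y^2=x^3-x$, which has $8$ points over $\mathbb{F}_7$. Modulo $u$ it is $y^2=x^3-1$, which has $4$. Thus $a_{(w)}=0$ and $a_{(u)}=4$, and
\[
\NP_7=\{0,1\}\otimes\{\tfrac12,\tfrac12\}=\{\tfrac12,\tfrac12,\tfrac32,\tfrac32\}.
\]
This is neither $P(2;1,0)=\{0,1,1,2\}$ nor $P(2;1,1)=\{1,1,1,1\}$. So the second assertion of \cite[Th.~4.1.1(1)]{suh} has to be replaced by \eqref{eq-np}.

\subsection{Forms with a bisecting element}

Part (4) of Theorem \ref{thm-main} removes (RST) from every example in \cite[\S5]{suh} for which a bisecting element is recorded. These include the classes 161.2-c and 161.3-c over $\Q(\sqrt2)$, and the $80$ forms listed under (a), (b), (c) and (e) over $\Q(\cos(\pi/8))$. They also include the class of level $275$ over $\Q$, which is already covered by \cite[Th.~1.6]{wz}.

\end{document}
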